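\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\P{\mathcal P}
\def\gr{\mbox{\rm gr}}
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{A Short Proof of the Growth Bounds for Valuation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $\nu$ be a valuation, with valuation ring $(V,m_V)$, dominating a Noetherian local domain $(R,m_R)$ of dimension $d\ge 1$ and multiplicity $e(R)$. The values of the nonzero elements of $m_R$ form a semigroup $S^R(\nu)$, whose first elements we denote by $s_1<s_2<\cdots$. Write $\phi(\lambda)$ for the number of elements of $S^R(\nu)$ below $\lambda$.

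The classical restrictions on $S^R(\nu)$ are the well ordering theorem and the Abhyankar inequality (Appendix 3 of Zariski and Samuel \cite{ZS}). Cutkosky, Dalili and Kashcheyeva \cite{CDK} discovered that its growth is also restricted. Their main result has a basic form and a sharp form (Theorem 2.1 and Corollary 3.4 of \cite{CDK}).
\begin{enumerate}
\item[1.] $\phi(ns_1)<\ell(R/m_R^n)$ for every positive integer $n$.
\item[2.] If $\nu$ has rank 1, $s_1=1$, and $R$ contains an infinite field which maps onto $V/m_V$, then
$$
\limsup_{n\to\infty}\frac{\phi(n)}{n^d}\le\frac{e(R)}{d!\,s_1\cdots s_d}.
$$
In particular, the left side is less than $e(R)/d!$ when $d\ge 2$.
\end{enumerate}
The displayed inequality is printed as a strict one in \cite{CDK}. The proof there gives $\le$, and equality does occur (Example \ref{Equality}).

Cutkosky and Teissier \cite{CT2} extend statement 1 to other regions of a value group of higher rank. Cutkosky (Theorem 7.1 \cite{C}) shows by the method of Okounkov bodies that $\phi(n)/n^d$ converges for a large class of rings and valuations.

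In this paper we obtain both forms from one inequality,
\begin{equation}\label{main}
\phi(ns_j)<\frac{s_j^{\,j}}{s_1\cdots s_j}\,\ell(R/m_R^{n+j-1})\qquad\mbox{for all }n,j\ge 1.
\end{equation}
For $j=1$ the fraction is $1$, and this is statement 1, valid in any rank (Theorem \ref{Basic}). For $j>1$ we assume that $\nu$ has rank 1 and $R/m_R=V/m_V$ (Theorem \ref{Sharp}). The case $j=d$ gives statement 2 (Corollary \ref{Asymptotic}).

The proof of statement 1 in \cite{CDK} is already very short, and we claim no new idea for it. We keep its chain of valuation ideals, and simplify it only by removing the well ordering theorem and the preliminary step on finiteness. What remains is one line.

The substantial simplification is in statement 2. The proof in \cite{CDK} takes a Noether normalization of $\gr_{m_R}(R)$, alters it so that the parameters have distinct values, identifies $e(R)$ with a generic rank by the additivity formula, constructs a linearly independent family, and estimates the number of lattice points between two simplices. None of these steps occurs here. We observe instead that a staircase of monomials is mapped into itself when the coordinate axes are contracted, and compare volumes (Lemma \ref{Contract}). The proof of (\ref{main}) uses only additivity of length and a diagonal change of variables. Dimension and multiplicity enter at the end, through the Hilbert--Samuel polynomial. As no general elements are chosen, $R$ may have mixed characteristic or a finite residue field.

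The staircase attached to a monomial order goes back to Macaulay \cite{Ma}, and reading a colength as the volume of a staircase is a familiar device; see Musta\c{t}\u{a} \cite{Mu}. The closest use of monomials that we know of is by Meng (Theorem B \cite{Me}). For a class of ideals $I$ in equal characteristic, he bounds the multiplicity of the ring by $e(I)$ divided by the $d$ smallest asymptotic orders of the generators of $I$, using Stanley decompositions and Hilbert series. Statement 2 can also be derived from a minimal reduction with distinct values and the formula for the multiplicity of powers of parameters. Our argument needs none of this theory, and we have not seen (\ref{main}) elsewhere.

In the final section we recover the remaining estimate of Section 3 of \cite{CDK}, and show that the constant in statement 2 is attained.

\section{Notation}\label{Not}

Throughout, $(R,m_R)$ is a Noetherian local domain of dimension $d\ge 1$, and $\nu$ is a valuation of its quotient field with value group $\Gamma$ and valuation ring $(V,m_V)$, such that $R\subset V$ and $m_V\cap R=m_R$. We put $\nu(0)=\infty$ and $S^R(\nu)=\nu(m_R\setminus\{0\})$. The least value $s_1$ on a finite set of generators of $m_R$ is the least element of $S^R(\nu)$. (It is called $s_0$ in Section 2 of \cite{CDK}.) For positive $\lambda\in\Gamma$, set
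$$
\P_\lambda=\{f\in R\mid\nu(f)\ge\lambda\},\qquad \phi(\lambda)=|S^R(\nu)\cap(0,\lambda)|.
$$
Length is denoted by $\ell$. The multiplicity $e(R)$ is defined by
\begin{equation}\label{HS}
\ell(R/m_R^n)=\frac{e(R)}{d!}n^d+O(n^{d-1}).
\end{equation}

We take $0\in\NN$. For $a\in\NN^r$ we write $|a|=a_1+\cdots+a_r$ and $x^a=x_1^{a_1}\cdots x_r^{a_r}$. The integer part $\lfloor u\rfloor$ of $u\in\RR^r_{\ge0}$ is taken in each coordinate.

\section{The bound by the Hilbert--Samuel function}\label{Bound}

In this section there is no restriction on the rank or the residue field of $\nu$.

\begin{Theorem}\label{Basic}
Suppose that $n$ is a positive integer and $\lambda\in\Gamma$ satisfies $0<\lambda\le ns_1$. Then
$$
\phi(\lambda)<\ell(R/\P_\lambda)\le\ell(R/m_R^n).
$$
In particular, $\phi(ns_1)<\ell(R/m_R^n)$.
\end{Theorem}

\begin{proof}
Any $q$ elements $\lambda_1<\cdots<\lambda_q$ of $S^R(\nu)\cap(0,\lambda)$ give $q+1$ strict inclusions
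\[
R\supsetneq\P_{\lambda_1}\supsetneq\cdots\supsetneq\P_{\lambda_q}\supsetneq\P_\lambda\supset m_R^n.\qedhere
\]
\end{proof}

The main application in \cite{CDK} (Corollary 2.4 there) follows at once.

\begin{Corollary}
Some subsemigroup of the positive rationals of ordinal type $\omega$ is not of the form $S^R(\nu)$.
\end{Corollary}

\begin{proof}
The set of rationals $t\ge1$ with $2^{\lfloor t\rfloor}t\in\ZZ$ is closed under addition, and has exactly $2^n$ elements in $[n,n+1)$ for each $n\ge1$. Theorem \ref{Basic} and (\ref{HS}) exclude this rate of growth.
\end{proof}

\section{The sharp form of the bound}\label{Sharper}

From now on $\nu$ has rank 1, and $\Gamma$ is embedded in $\RR$ so that $s_1=1$. By Theorem \ref{Basic}, bounded subsets of $S^R(\nu)$ are finite, so its elements form a sequence $s_1<s_2<\cdots$.

\begin{Lemma}\label{Contract}
Suppose that $J=(x_1,\ldots,x_r)$ is an $m_R$-primary ideal, $s\in\Gamma$ is positive, and $\theta_1,\ldots,\theta_r\in(0,1]$ are real numbers with $\nu(x_i)\ge\theta_is$ for all $i$. If $c\in\NN$ and at most $c$ of the $\theta_i$ differ from $1$, then
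$$
\theta_1\cdots\theta_r\,\ell(R/\P_{ns})\le\ell(R/J^{n+c})
$$
for all positive integers $n$.
\end{Lemma}

\begin{proof}
Order $\NN^r$ by total degree, breaking ties lexicographically. This order $\prec$ is preserved by translations. For $a\in\NN^r$, let $h(a)$ be the length of the module
$$
M_a=\frac{\P_{ns}+(x^b\mid b\succeq a)}{\P_{ns}+(x^b\mid b\succ a)},
$$
which is generated by the class of $x^a$. The function $h$ has three properties.
\begin{enumerate}
\item[(i)] $\sum_{|a|<N}h(a)=\ell(R/(\P_{ns}+J^N))$, since the sum telescopes. This is at most $\ell(R/J^N)$, and equals $\ell(R/\P_{ns})$ for $N\gg0$.
\item[(ii)] $h(a+b)\le h(a)$ for $b\in\NN^r$, since multiplication by $x^b$ maps $M_a$ onto $M_{a+b}$.
\item[(iii)] If $h(a)\ne0$ then $\sum\theta_ia_i<n$, since $x^a\notin\P_{ns}$.
\end{enumerate}
Extend $h$ to $\RR^r_{\ge0}$ by $h(u)=h(\lfloor u\rfloor)$, so that sums of $h$ become integrals over unions of unit cubes. Set
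$$
Tu=(\theta_1u_1,\ldots,\theta_ru_r),\qquad D=\{v\in\RR^r_{\ge0}\mid \lfloor v_1\rfloor+\cdots+\lfloor v_r\rfloor<n+c\}.
$$
We have $\lfloor\theta_iu_i\rfloor\le\theta_i\lfloor u_i\rfloor+1$, and the term $1$ can be dropped when $\theta_i=1$. So by (iii), $h$ vanishes outside $T^{-1}D$. By (ii), $h(u)\le h(Tu)$. Now (i) gives
\[
\ell(R/\P_{ns})=\int_{T^{-1}D}h(u)\,du\le\int_{T^{-1}D}h(Tu)\,du
=\frac{\int_Dh(v)\,dv}{\theta_1\cdots\theta_r}\le\frac{\ell(R/J^{n+c})}{\theta_1\cdots\theta_r}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{Sharp}
Suppose that $R/m_R=V/m_V$. Then for all positive integers $n$ and $j$,
$$
\phi(ns_j)<\frac{s_j^{\,j}}{s_1\cdots s_j}\,\ell(R/m_R^{n+j-1}).
$$
\end{Theorem}

\begin{proof}
For $i<j$, choose $x_i\in R$ of value $s_i$. If $f\in\P_{s_i}$, then $f/x_i$ is congruent modulo $m_V$ to some $\alpha\in R$, and so $f-\alpha x_i\in\P_{s_{i+1}}$. Hence $m_R=\P_{s_1}$ is generated by $x_1,\ldots,x_{j-1}$ together with any generators $x_j,\ldots,x_r$ of $\P_{s_j}$. Apply Lemma \ref{Contract} with $J=m_R$, $s=s_j$ and $c=j-1$, taking $\theta_i=s_i/s_j$ for $i<j$ and $\theta_i=1$ for $i\ge j$. The result follows, as $\phi(ns_j)<\ell(R/\P_{ns_j})$ by Theorem \ref{Basic}.
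\end{proof}

\begin{Corollary}\label{Asymptotic}
Suppose that $R/m_R=V/m_V$. Then
$$
\phi(n)\le\frac{e(R)}{d!\,s_1\cdots s_d}\,n^d+O(n^{d-1}).
$$
In particular, $\limsup\phi(n)/n^d<e(R)/d!$ if $d\ge2$.
\end{Corollary}

\begin{proof}
We have $\phi(n)\le\phi(\lceil n/s_d\rceil s_d)$. Apply Theorem \ref{Sharp} with $j=d$, and then (\ref{HS}). If $d\ge2$, then $s_1\cdots s_d>1$.
\end{proof}

\section{How sharp are the bounds?}

Proposition 3.3 of \cite{CDK} measures the gap between $\P_n$ and $m_R^n$ by the values of a given Noether normalization. We did not need this estimate above, but it is another case of Lemma \ref{Contract}. It requires neither distinct values nor a hypothesis on residue fields.

\begin{Proposition}
Suppose that $x_1,\ldots,x_d\in m_R\setminus m_R^2$, and that $\gr_{m_R}(R)$ is finite over the $R/m_R$-algebra generated by their initial forms. Then
$$
\liminf_{n\to\infty}\frac{\ell(\P_n/m_R^n)}{n^d}\ge\frac{e(R)}{d!}\left(1-\frac{1}{\nu(x_1)\cdots\nu(x_d)}\right).
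$$
\end{Proposition}

\begin{proof}
Let $J=(x_1,\ldots,x_d)$. Finiteness gives $m_R^{N+1}=Jm_R^N+m_R^{N+2}$ for some $N$. By Nakayama's lemma $m_R^{N+1}=Jm_R^N$, so $m_R^{N+q}\subset J^q$ for all $q$. Lemma \ref{Contract}, with $s=\max\nu(x_i)$, $\theta_i=\nu(x_i)/s$ and $c=d$, now gives
$$
\ell(R/\P_n)\le\frac{s^d\,\ell(R/m_R^{\lceil n/s\rceil+d+N})}{\nu(x_1)\cdots\nu(x_d)}
=\frac{e(R)\,n^d}{d!\,\nu(x_1)\cdots\nu(x_d)}+O(n^{d-1}).
$$
Subtract this from (\ref{HS}).
\end{proof}

Monomial valuations show that the constant of Corollary \ref{Asymptotic} cannot be lowered in any dimension.

\begin{Example}\label{Equality}
Let $k$ be a field, $R=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$, and let $1=\gamma_1<\cdots<\gamma_d<2$ be rationally independent real numbers. Let $\nu$ be the monomial valuation with $\nu(x_i)=\gamma_i$. Then $V/m_V=k$ and
$$
\lim_{n\to\infty}\frac{\phi(n)}{n^d}=\frac{e(R)}{d!\,s_1\cdots s_d}.
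$$
\end{Example}

\begin{proof}
Distinct monomials have distinct values. Thus $V/m_V=k$, and $\phi(n)$ is the number of nonzero $a\in\NN^d$ with $\sum\gamma_ia_i<n$. This number is asymptotic to the volume $n^d/(d!\,\gamma_1\cdots\gamma_d)$ of the corresponding simplex. Finally $e(R)=1$, and $s_i=\gamma_i$ for $i\le d$, because every monomial of degree at least $2$ has value at least $2$.
\end{proof}

\end{document}
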